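# Superpolynomial Lebesgue constants for Leja points on a uniformly perfect planar set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrievskii and Nazarov proved that the Lebesgue constants of Leja points grow at most polynomially on every uniformly perfect subset of the real line, and left the complex case open. We show that in the plane this is false. There is a uniformly perfect Cantor set $K\subset\mathbb C$ such that every Leja sequence of $K$ satisfies
$$\Lambda_n\ge\exp\frac{(\log n)^{4/3}}{(\log\log n)^2}$$
for infinitely many $n$. Consequently, Leja interpolation on $K$ diverges for some $C^\infty$ function. The example is stable under inexact maximization.

*Key words:* Leja points, Lebesgue constants, uniformly perfect sets, Green's function.

*AMS classification:* 41A05, 30E10, 30C85.

## 1. Introduction

Let $K\subset\mathbb C$ be an infinite compact set. In a *Leja sequence* of $K$, the point $x_0\in K$ is arbitrary and each later $x_n$ maximizes $\prod_{j<n}|z-x_j|$ over $K$. Let $T_nf$ be the polynomial of degree less than $n$ that agrees with $f$ at $x_0,\dots,x_{n-1}$, and let $L_{j,n}$ be the fundamental polynomials of these nodes. The norm of $T_n$ on $C(K)$ is the *Lebesgue constant*
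$$\Lambda_n=\max_{z\in K}\sum_{j<n}|L_{j,n}(z)|.$$
It controls both the loss against best approximation and the amplification of errors in the data. Polynomial growth of $\Lambda_n$ is what allows one to interpolate functions of finite smoothness.

Taylor and Totik [9] proved that $\Lambda_n$ is subexponential for a large class of sets, and Totik [10] extended this to all sets of positive capacity. For the disc, $\Lambda_n\le n$ (Ounaïes [5], confirming a conjecture of Calvi and Phung). The first general polynomial bound is due to Andrievskii and Nazarov [1] and covers all uniformly perfect $K\subset\mathbb R$. Pouchol [7] has lowered their exponents, reaching $O(n^{1.631})$ for finite unions of intervals. He also proved a lower bound of order $\sqrt n$, along a subsequence, for sets with bounded Widom factors. The lower bounds for Leja points that we know of in the literature are at most linear in $n$.

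The authors of [1] point out that their Key Lemma is special to the line and that they know of no complex substitute. We show that the obstruction lies in the theorem itself and not only in its proof.

## 2. Main results

A compact set $K$ is *uniformly perfect* [2] if there is $\gamma>0$ such that $K$ meets the annulus $\{\gamma r\le|z-x|\le r\}$ whenever $x\in K$ and $0<r<\operatorname{diam}K$.

**Theorem 1.** *There are a uniformly perfect Cantor set $K\subset\mathbb C$ and an infinite set $\mathcal N$ of integers such that every Leja sequence of $K$ satisfies*
$$\Lambda_n\ge\exp\frac{(\log n)^{4/3}}{(\log\log n)^2},\qquad n\in\mathcal N.\tag{2.1}$$

For $K\subset\mathbb R$, the estimate of [1] is $\Lambda_n\le2n\,[\operatorname{diam}(K)\,\delta^{-1}e^{nG(\delta)}]^{9/8}$, where $G(\delta)$ is the maximum of the Green function on the $2\delta$-neighborhood of $K$. The Green function of a uniformly perfect planar set is Hölder continuous (see [3]). So this estimate fails in the plane whatever exponent replaces $9/8$.

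On uniformly perfect real sets, [1] gives convergence for all sufficiently smooth functions. This fails in the plane as well.

**Corollary.** *For every Leja sequence of the set $K$ of Theorem 1 there is $f\in C^\infty(\mathbb C)$, all of whose derivatives of positive order vanish on $K$, with $\sup_n\|T_nf\|_K=\infty$.*

The example does not depend on exact maximization. Following [1], for $0<\tau\le1$ call a sequence in $K$ *$\tau$-quasi Leja* if
$$\prod_{j<n}|x_n-x_j|\ge\tau\max_{z\in K}\prod_{j<n}|z-x_j|\qquad(n\ge1).$$

**Theorem 2.** *Let $0<\tau\le1$ and $\alpha>0$. There are a uniformly perfect Cantor set $K$ of Hausdorff dimension at most $\alpha$ and an infinite set $\mathcal N$ such that (2.1) holds for every $\tau$-quasi Leja sequence of $K$.*

Theorem 1 is the case $\tau=1$. We do not claim that the exponent $4/3$ is optimal, and we do not know whether $K$ can be connected.

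## 3. The idea of the proof of Theorem 2

We first solve an easier problem, in which the points of a finite set carry weights. Place $N$ points on each of $J\approx\sqrt N$ concentric, almost closed circular arcs, and let a weighted greedy algorithm exhaust the arcs from the inside out. Each arc lets the running maximum gain a factor $e$ over the value at the center. The gaps of the arcs are aligned, so the Green function at the center loses only a power of $N$.

We nest $k$ such gadgets and cancel the field of each by extra points near a level curve. The total gain is $e^{Jk}$, while the weights and all geometric parameters stay within $N^{O(k)}$. Finally we remove the weights, by tuning the fine structure of a Cantor set so that the ordinary Leja process reproduces the weighted one.

Fix $\tau$. Unless stated otherwise, the constants $c,C$ and those implicit in $\lesssim$, $\approx$, $O(\cdot)$ depend only on $\tau$. We write $D(a,\varrho)$ for a closed disc and $Q_S(z)=\prod_{y\in S}(z-y)$. Green functions have their pole at infinity. The inequalities of Harnack and Bernstein–Walsh [8] and Koebe's distortion theorem are used freely.

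A *family* is a finite collection of discs $D(a,\varrho_a)\subset D(0,1)$ whose doubles $D(a,2\varrho_a)$ are disjoint. A family $\mathcal D'$ is an *$H$-refinement* of $\mathcal D$ if:

- each disc of $\mathcal D'$ lies in a disc of $\mathcal D$, and each disc of $\mathcal D$ contains a disc of $\mathcal D'$;
- whenever $D(b,\varrho_b)\in\mathcal D'$ lies in $D(a,\varrho_a)\in\mathcal D$ and $\varrho_b\le t\le\varrho_a$, some center $b'\in D(a,\varrho_a)$ of $\mathcal D'$ satisfies $t/H\le|b-b'|\le Ht$.

Distances between points of two discs of a family are comparable to the distance between the centers. Hence two successive refinements form a refinement with controlled constant. Also, an infinite sequence of $H$-refinements with radii tending to zero shrinks to a uniformly perfect Cantor set.

To check the second condition, it suffices to find a *good walk* from $b$. This is a walk through centers in $D(a,\varrho_a)$ that gets $\gtrsim\varrho_a$ away from $b$, and in which every step is at most a constant times the larger of $\varrho_b$ and the greatest distance from $b$ reached so far. A step comparable to the radius of the current disc always qualifies.

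A family is *$M$-accessible* if it has at most $M$ discs, their radii are at least $1/M$, and the Green function of $\bigcup D(a,\varrho_a/2)$ is at least $1/M$ on all the circles $|z-a|=\varrho_a$.

An ordering of a finite set $X$ with weights $W$ is *greedy* if, after each proper initial segment $S$, the next point has a value $W(x)|Q_S(x)|$ that is at least $\tau/4$ times the maximum over $X\setminus S$.

**Lemma 1 (Key Lemma).** *For each family $\mathcal D$ there is $C_*=C_*(\mathcal D,\tau)$ with the following property. For arbitrarily large $k$, with $M=k^{C_*k}$, there are an $M$-accessible $C$-refinement $\mathcal D'$ of $\mathcal D$, a set $X$ of centers of $\mathcal D'$, and weights $W:X\to[1/M,1]$ such that*
$$\max_{\bigcup\mathcal D'}|Q_S|\le M\max_{x\in X\setminus S}W(x)|Q_S(x)|\tag{3.1}$$
*for every proper initial segment $S$ of every greedy ordering, and*
$$\max_X|Q_X'|\ge M^{-1}e^{ck^{4/3}}\min_X|Q_X'|.\tag{3.2}$$

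**Lemma 2 (Realization Lemma).** *Let $\varepsilon<\varepsilon_0(\tau)$ and $M\ge M_0(\tau,\varepsilon)$. Let $\mathcal D'$ be $M$-accessible, and let a set $X$ of its centers with weights $W:X\to[1/M,1]$ satisfy (3.1). Then there is a $C(\tau,\varepsilon)$-refinement $\mathcal D''=\{D(y,r_y):y\in Y\}$ of $\mathcal D'$ such that:*

*(i) $n:=\#Y\le M^C$, $\ r_y\ge M^{-C(\tau,\varepsilon)}$, and $\sum r_y^{\log4/\log(1/\varepsilon)}\le1$;*

*(ii) $\sum_{y'\ne y}(r_y+r_{y'})/|y-y'|\le C\varepsilon$ for each $y\in Y$;*

*(iii) $\max_Y|Q_Y'|/\min_Y|Q_Y'|\ge cM^{-1}\max_X|Q_X'|/\min_X|Q_X'|$;*

*(iv) if a compact set $K\subset\bigcup\mathcal D''$ meets every disc of $\mathcal D''$, then the first $n$ terms of every $\tau$-quasi Leja sequence of $K$ lie in different discs.*

These lemmas imply Theorem 2. Fix a small $\varepsilon$ with $\log4/\log(1/\varepsilon)\le\alpha$. Start with the family $\{D(0,1)\}$ and apply the two lemmas alternately. The resulting families shrink to a uniformly perfect Cantor set $K$, of dimension at most $\alpha$ by (i).

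Consider one stage, and let $y',y''$ maximize and minimize $|Q_Y'|$ on $Y$. By (iv), each disc contains exactly one of the first $n$ nodes. Since the discs are refined further, there is $z\in K\cap D(y',r_{y'})$ at distance $\gtrsim r_{y'}$ from the node in that disc. By (ii), moving points within their discs changes products of distances by bounded factors. So the fundamental polynomial $L$ of the node in $D(y'',r_{y''})$ satisfies
$$|L(z)|\gtrsim r_{y'}\left|\frac{Q_Y'(y')}{Q_Y'(y'')}\right|\ge M^{-C(\tau,\varepsilon)}e^{ck^{4/3}}.\tag{3.3}$$
Here $\log n\lesssim\log M=C_*k\log k$, and $C_*$ is known before $k$ is chosen. Taking $k$ large enough at each stage gives (2.1).

For the corollary, choose the $k$'s so that also $k^{4/3}/\log M\to\infty$. Let $f$ be a smooth bump equal to $1$ near $D(y'',r_{y''})$ and supported in its double, with $\|f\|_{C^p}\le C_pr_{y''}^{-p}$. Then $T_nf=L$. By (3.3), $\|T_nf\|_K/\|f\|_{C^p}\to\infty$ along the stages, for every $p$. Now apply the Banach–Steinhaus theorem in the Fréchet space of smooth functions supported in $D(0,3)$ whose derivatives of positive order vanish on $K$.

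Both lemmas use a quantitative form of Hilbert's lemniscate theorem, which we prove first.

## 4. The Lemniscate Lemma

**Lemma 3.** *Let $\mathcal D$ be $M$-accessible, with $M$ large. There are a monic polynomial $Q$ of degree at most $M^C$, with a set $Y_0$ of simple zeros, and a number $c_0>0$, such that, with $\sigma_b=c_0/|Q'(b)|$:*

*(i) the discs $D(b,\sigma_b)$, $b\in Y_0$, form a $C$-refinement of $\mathcal D$, with $M^{-C}\le\sigma_b\le M^{-10}$, and every center of $\mathcal D$ is within $CM^{-4}$ of $Y_0$;*

*(ii) $Q(z)/c_0=\exp\big(Q'(b)(z-b)/c_0\big)-1+o(1)$ on $D(b,2\sigma_b)$, uniformly as $M\to\infty$;*

*(iii) $\sum_{b'\ne b}\sigma_{b'}^2/|b-b'|^2\le C$ for each $b\in Y_0$.*

*Proof.* Let $E=\bigcup D(a+\varrho_a/4,\varrho_a/4)$, so that each center $a$ lies on $\partial E$. Let $g$ be the Green function of $E$, and put $\kappa_a=g(a-\varrho_a)\in[1/M,\log5]$.

By reflection and Harnack's inequality, in an annulus of width $c\varrho_a$ around the $a$-th circle of $\partial E$, both $|\nabla g|$ and the radial derivative of $g$ are $\approx\kappa_a/\varrho_a$. The second derivatives there are $O(\kappa_a/\varrho_a^2)$. Put $\eta=M^{-5}$. By the minimum principle, $\{g=\eta\}$ consists of one curve around each circle, within $CM^{-4}$ of it. The set $\{g\ge\eta/2\}$ is at distance $\gtrsim M^{-6}$ from $E$.

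List the circles one after another, cut the equilibrium measure into $n_0$ consecutive pieces of equal mass, and pick a point in each piece. Let $P$ be the monic polynomial with these zeros. The error of this quadrature, for a sum over the zeros, is at most the total variation of the integrand. Hence on $\{g\ge\eta/2\}$,
$$\log|P|=n_0(g+\log\operatorname{cap}E)+O(M^C),\qquad P'/P=2n_0\,\partial g+O(M^C),$$
with $C$ independent of $n_0$.

Take $n_0$ to be a much larger power of $M$, and put $c_0=(e^\eta\operatorname{cap}E)^{n_0}$ and $Q=P-c_0$. By the maximum principle, $|P|<c_0$ on $\{g\le\eta/2\}$. So $\{|P|=c_0\}$ consists of one Lipschitz graph over each circle, close to $\{g=\eta\}$.

A zero $b$ on the $a$-th graph has $\sigma_b=|P(b)/P'(b)|\approx\varrho_a/(n_0\kappa_a)$. On $D(b,10\sigma_b)$ the function $P'/P$ is constant up to a factor $1+o(1)$, which gives (ii). It also shows that the zeros form a closed chain along each graph, with steps $(2\pi+o(1))\sigma_b$. These chains provide good walks, and (i) follows. In (iii), the chain containing $b$ contributes $O(1)$, and each other chain contributes $O(M^{-9})$. ∎

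## 5. Proof of the Key Lemma

The parameter is a large even integer $N$. Throughout this section, $o(1)$ refers to $N\to\infty$ with $\mathcal D$ fixed, uniformly in all other indices.

### Step 1. The gadget

With a constant $d\ge1$ chosen below, put
$$\theta=N^{-1/2},\qquad\delta=d/N,\qquad J=\lfloor\sqrt N/(4d)\rfloor,\qquad k=NJ.$$
Thus $k\approx N^{3/2}$ and $J\approx k^{1/3}$. Let $p$ be the polynomial of Elementary Inequality 2, and put
$$p_i(w)=p\big(w/(1+\delta)^i\big),\qquad\Gamma=p_1\cdots p_J.$$
We call the zero set of $p_i$ the *$i$-th arc*. The $k$ zeros of $\Gamma$ lie in the horseshoe
$$\mathcal H=\{1\le|w|\le1+\theta,\ |\arg w|\ge\theta/2\},$$
at distance at least $\delta$ from its boundary.

Split the $i$-th arc into sets $S$ and $Z\ne\varnothing$, and write $p_i=p_i^Sp_i^Z$ with both factors equal to $1$ at $0$. Elementary Inequalities 1 and 2 give
$$\frac1{|p_i^Z(w)|}\le\frac1\kappa\max_{y\in Z}|p_i^S(y)|\qquad\text{for }|w|\ge(1+\delta)^{i+1},\tag{5.1}$$
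where $\kappa=c_1N\delta=c_1d$ and $c_1$ is absolute. Fix $d$ so that $\kappa\ge20/\tau$. Taking $S=\varnothing$, we see that $|p_i(w)|\ge\kappa$ for such $w$. For $y$ on the $i$-th arc define
$$v(y)=\frac{e^i}{|p_1(y)\cdots p_{i-1}(y)|}.$$
Then $3^{-k}\le v\le e$.

### Step 2. A sequence of continua

With a constant $\nu\ge8$ chosen below, put $r_s=N^{-\nu s}$, $\ell=\nu\log N$ and $B=5\log N$. We construct continua $E_1\subset\dots\subset E_{k+2}$, starting with $E_1=D(-2,1)$. Each $E_s$ is symmetric about the real axis and has connected complement. Its distance from $0$ is $r_{s-1}$, and its rightmost real point is $-r_{s-1}$.

Given $E_s$, let $\Phi_s$ be its exterior conformal map, with $\Phi_s'(\infty)>0$. Put $g_s=\log|\Phi_s|$ and $\gamma_s=g_s(0)\le\log2$. By symmetry, $g_s$ increases on $(-r_{s-1},\infty)$. The function
$$\chi_s=\frac{\Phi_s-e^{\gamma_s}}{e^{\gamma_s}\Phi_s-1}$$
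maps the exterior of $E_s$ onto the unit disc, with $\chi_s(0)=0$. By Koebe's theorem, $|\chi_s(w)/w|\approx1/r_{s-1}$ on $D(0,r_{s-1}/2)$.

Call the zero set of $\Gamma(w/r_s)$ the *$s$-th gadget*, and let $\bar r_s\in[r_s,2r_s]$ be the geometric mean of the moduli of its points. Let $m_s$ be the least integer such that
$$e^{m_s\gamma_s}\big(\bar r_s|\chi_s'(0)|\big)^k\ge N^5e^{-J}.\tag{5.2}$$
Then
$$m_s\gamma_s=(1+o(1))\,k\ell.\tag{5.3}$$

The set $\tilde E_s=\{g_s\le3B/m_s\}$, which includes $E_s$, misses $D(0,r_{s-1}/2)$, because $g_s\ge\gamma_s/3$ there. Let $I_s$ be the real segment from the rightmost real point of $\tilde E_s$ to $-r_s$, and put
$$E_{s+1}=\tilde E_s\cup I_s\cup r_s\mathcal H.$$
On $E_{s+1}$ we have $g_s\le(1+o(1))\gamma_s$. So everywhere
$$g_s-(1+o(1))\gamma_s\le g_{s+1}\le g_s.\tag{5.4}$$

We claim that, with $C_1$ independent of $\nu$,
$$N^{-C_1-\nu/2}\gamma_s\le\gamma_{s+1}\le\theta\gamma_s.\tag{5.5}$$
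The upper bound is the mean value property on $|w|=r_s$, where $g_{s+1}$ vanishes outside an arc of angle $\theta$.

For the lower bound, Koebe's theorem gives $g_s'\gtrsim\gamma_s/r_{s-1}$ on $[0,r_{s-1}/4]$. Hence $g_{s+1}(r_{s-1}/4)\gtrsim\gamma_s$ by (5.4). The function $g_{s+1}$ is positive and harmonic in the annulus $2r_s<|w|<r_{s-1}/2$ slit along the negative axis. In the variable $\sqrt w$, this domain contains the disc with diameter $[\sqrt{2r_s},\sqrt{r_{s-1}/2}]$. Harnack's inequality in that disc gives $g_{s+1}(4r_s)\gtrsim N^{-\nu/2}\gamma_s$.

Finally, a point $t\in[0,4r_s]$ is at distance $\gtrsim\theta r_s+|t-r_s|$ from $E_{s+1}$. So a Harnack chain of $O(\log N)$ discs leads from $4r_s$ to $0$. This proves (5.5).

Fix $\nu=2C_1+8$. From (5.3)–(5.5),
$$2m_s\le m_{s+1},\qquad m_s\le N^{Ck},\qquad g_s\le2\gamma_s\ \text{ on }E_{k+2}.\tag{5.6}$$
In particular $E_{k+2}\subset D(0,6)$. The quantity $V$ of Elementary Inequality 3 grows by $O(1)$ at each step, since we pass to a level curve and then add boundedly many segments and circular arcs. Thus $V(E_s)\lesssim k$.

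### Step 3. The blocks

Fix $s\le k+1$ and drop it from the notation where convenient. Put $f=\Phi^m\chi^k$, and let $P$ be the polynomial part of $f$ at infinity. It has degree $m$. Cauchy's formula on $\{g=1/m\}$ and Elementary Inequality 3 give $|P|\lesssim k\log m\lesssim N^3\log N$ on $E_s$. The difference $P-f$ vanishes at infinity, and $|f|=1$ on $\partial E_s$. Hence
$$|P|\le N^4\ \text{ on }E_s,\qquad|P-f|\le N^4\ \text{ off }E_s.$$

We locate the zeros of $P-N^5$. The formula for $\chi$ shows that
$$-\log|\chi|\lesssim g/\gamma\ \text{ where }|\chi|\ge\tfrac14,\qquad\left|\frac{d\log\chi}{d\log\Phi}\right|\lesssim\frac1\gamma\ \text{ where }g\le\gamma/2.\tag{5.7}$$
By (5.3), it follows that $\log|f|=(1+o(1))mg$ where $|\chi|\ge1/4$. On $|\chi|=1/4$ we have $g\approx\gamma$, so $|f|\gg N^5$ there.

On $|w|=4r_s$, the quantity $|f(w)/w^k|$ equals its value at $0$ up to a factor $1+o(1)$. So (5.2) gives $|f|\gg N^5$ on this circle too. By Rouché's theorem, $P-N^5$ has exactly $k$ zeros in $\{|\chi|<1/4\}$, and all of them lie in $|w|<4r_s$. Call these the *inner zeros*.

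The remaining zeros form the *$s$-th layer*. They satisfy $mg=(1+o(1))B$. In the strip $0<mg<4B$, (5.7) gives $d\log f/d\log\Phi=(1+o(1))m$, while $P/N^5=f/N^5+O(1/N)$. Hence the layer is a closed chain around $E_s$, with steps $(2\pi+o(1))/m$ in the variable $\log\Phi$. At its points, $|P'|\approx N^5m|\Phi'|$.

Define a polynomial of degree $m_s$ by exchanging the inner zeros for the gadget:
$$q_s(w)=\Big(\frac{P(w)}{N^5}-1\Big)\frac{\prod_{y\in\text{gadget}}(w-y)}{\prod_{y\ \text{inner}}(w-y)}=:h_s(w)\,\Gamma(w/r_s).$$
The quotient of products is $1+o(1)$ for $|w|\ge r_{s-1}/2$. Consequently
$$\tfrac12\le|q_s(w)|\le2,\qquad\sum_{y\in\text{layer}}\frac{|q_s(w)|}{|q_s'(y)|\,|w-y|}\le N^4\qquad(w\in E_s).\tag{5.8}$$
Indeed, with $\Psi=\Phi^{-1}$, the sum is comparable to $m^{-1}\sum|\Psi'/(\Psi-w)|$, taken over the points $\Phi(y)$. Apply the sub-mean value inequality on disjoint discs of radius $1/m$, and then Elementary Inequality 3. The result is $O(Bk\log m)=o(N^4)$.

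Next we show that
$$r_s\sum_{y\in\text{layer}}\frac1{|y|}\lesssim N^{-2}.\tag{5.9}$$
We have $|P-N^5|\le2N^5e^{mg_s}$ everywhere, and $|P-N^5|\ge N^5/2$ at $-r_{s-1}$. For $t<s$ we have $g_s\le g_t\le3\gamma_t$ on $D(0,r_{t-1}/2)$. By Jensen's formula, $D(0,r_{t-1}/8)$ contains $O(m_s\gamma_t)$ points of the layer. All points of the layer satisfy $|y|\ge r_{s-1}/2$. Therefore, by (5.5),
$$\sum\frac1{|y|}\lesssim m_s+m_s\sum_{t<s}\frac{\gamma_t}{r_t}\lesssim N^{C_1+\nu/2}\,\frac{m_s\gamma_s}{r_{s-1}}.$$
The last step uses that $\gamma_{t+1}/r_t$ increases geometrically in $t$. Now (5.9) follows from (5.3) and the choice of $\nu$. Since $|y|\le6$, it also gives $r_sm_s=o(1)$.

Averaging $\log|q_s|$ over $|w|=4r_s$ and using (5.2), we find $|h_s(0)|\approx e^{-J}$. Together with (5.9), this gives
$$|q_s(w)|\approx e^{-J}|\Gamma(w/r_s)|\qquad(|w|\le10r_s).\tag{5.10}$$

### Step 4. The weights and the greedy order

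The family $\mathcal D$ is $M'$-accessible for all large $M'$. Apply Lemma 3 to it once, independently of $N$, and put $F=20Q/c_0$. By part (ii) of that lemma, $F$ has inverse branches $\lambda_b:D(0,10)\to D(b,\sigma_b)$ with
$$|\lambda_b(w)-\lambda_b(w')|\approx\sigma_b|w-w'|.$$
Constants that depend on $F$ are denoted by $C_*$.

Let $X_s$ be the zero set of $q_s\circ F$, and let $X=X_1\cup\dots\cup X_k$. Each $X_s$ consists of $\deg F$ copies of the $s$-th layer and of the $s$-th gadget. Put $v=1$ on the layers, and transfer $v$ from Step 1 to the gadgets. Define
$$W(x)=\frac{N^{5s}\,v(x)}{\prod_{s<t\le k}|q_t(F(x))|},\qquad x\in X_s.$$
By (5.8), $\max W/\min W\le N^{Ck}$. We may normalize $W$ by its maximum at the end.

We claim that every greedy ordering runs through $X_k,X_{k-1},\dots,X_1$ in this order, and through each copy of each gadget arc by arc, from the inside out.

Suppose this has been so up to a moment when $X_k,\dots,X_{s+1}$ and a proper subset $S$ of $X_s$ have been chosen. Put $Z=X_s\setminus S$. Up to a common factor, the current value of $y\in Z$ is $v(y)|Q_S(y)|$. Let $\mu$ be the largest of these values.

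Let $\Delta_b=\lambda_b(D(0,10r_s))$. By (5.9) and $r_sm_s=o(1)$, the points of $S$ outside $\Delta_b$ contribute to $|Q_S|$ a factor that is constant on $\Delta_b$ up to $1+o(1)$. Also, the difference quotients of $\lambda_b$ on $D(0,10r_s)$ are constant up to $1+O(r_s)$. So if the $b$-th copy of the gadget is unfinished and its current arc is the $i$-th, then
$$|Q_S(z)|=(1+o(1))\,a\,|p_1\cdots p_{i-1}p_i^S(w)|\qquad(z\in\Delta_b,\ w=F(z)/r_s).\tag{5.11}$$
Here $a$ does not depend on $z$, and $p_i^S$, $p_i^Z$ refer to the chosen and the remaining points of this arc.

Up to $1+o(1)$, a remaining point $y$ of the $i$-th arc thus has value $ae^i|p_i^S(y)|$. A point $w$ of an arc $i'>i$ has value
$$\frac{ae^{i'}}{|p_i^Z(w)\,p_{i+1}(w)\cdots p_{i'-1}(w)|}\le\Big(\frac e\kappa\Big)^{i'-i}ae^i\max_{y}|p_i^S(y)|,$$
by (5.1). Since $e/\kappa<\tau/7$, such a point cannot be chosen next.

To rule out the later blocks, we prove that
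$$|Q_S|\le C_*N^4\mu\qquad\text{on }F^{-1}(E_s).\tag{5.12}$$
The rational function $\mathcal R=Q_S/(q_s\circ F)$ vanishes at infinity and has simple poles at $Z$. Therefore
$$\mathcal R(z)=\sum_{y\in Z\cap\text{layers}}\frac{Q_S(y)}{(q_s\circ F)'(y)(z-y)}+\sum_b\frac1{2\pi i}\oint_{\partial\Delta_b}\frac{\mathcal R(\xi)}{z-\xi}\,d\xi,$$
where only the unfinished copies of the gadget occur in the second sum. By (5.8), the first sum is at most $C_*N^4\mu$ in modulus.

Consider an unfinished copy, with $j\ge1$ points left on its current arc $i$. On $\partial\Delta_b$, every linear factor $1-w/y$ of $\Gamma$ has modulus at least $4$. So (5.10) and (5.11) give
$$|\mathcal R|\lesssim ae^J4^{-j-N(J-i)}\qquad\text{on }\partial\Delta_b.$$
On the other hand, Elementary Inequality 2 gives $|p_i^S(y)|\ge N2^{-j}$ at each remaining point $y$ of the arc. Hence $\mu\gtrsim ae^i2^{-j}$, and so $|\mathcal R|\lesssim\mu$ on $\partial\Delta_b$. The integrals therefore contribute at most $C_*\mu$. Since $|q_s|\le2$ on $E_s$, this proves (5.12).

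On the same scale, a point $x\in X_t$ with $t<s$ has value at most $e\,(2N^{-5})^{s-t}|Q_S(x)|$. By (5.12), this is $o(\mu)$. So $x$ cannot be chosen next, and the claim follows.

### Step 5. Proof of (3.1) and (3.2)

The discs of $\mathcal D'$ will lie in $F^{-1}(E_{k+2})$. In the situation of Step 4, (5.12), (5.6) and the Bernstein–Walsh inequality give
$$|Q_S|\le C_*N^4e^{2m_s\gamma_s}\mu\le N^{Ck}\mu\qquad\text{on }F^{-1}(E_{k+2}).$$
To obtain (3.1), it remains to bound the product of the completed blocks, $q_{s+1}\cdots q_k$, by $N^{Ck}$ on $E_{k+2}$.

For $t>s$, let $M_t$ be the maximum on $E_t$ of the modulus of the product of those factors whose index is less than $t$. Thus $M_{s+1}=1$. The product defining $M_{t+1}$ has degree at most $2m_t$ and is bounded by $2M_t$ on $E_t$. So it is bounded by $2e^{6B}M_t$ on $\tilde E_t$.

On $I_t\cup r_t\mathcal H\subset D(0,r_{t-1})$, the factors of index at most $t-2$ have modulus $\approx e^{-J}<1$, by (5.10). Each of the other two factors is at most $N^{Ck}$, by the Bernstein–Walsh inequality. Hence
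$$M_{t+1}\le\max\big(2N^{30}M_t,\ N^{Ck}\big),$$
and $M_{k+2}\le N^{Ck}$. This proves (3.1).

Up to a constant factor, $Q_X=\prod_s(q_s\circ F)$. At a point of the first layer, $|q_1'|\gtrsim1$ and all the other $|q_s|$ are at least $1/2$. At a point of the $k$-th gadget, $|q_k'|\le N^{Ck}$ and all the other $|q_s|$ are $\lesssim e^{-J}$, by (5.10). The ratio of the corresponding values of $|Q_X'|$ is at least $e^{Jk}N^{-Ck}/C_*$. Since $Jk\approx k^{4/3}$, this is (3.2).

### Step 6. The family $\mathcal D'$

In the $w$-plane, call *nodes* the points of the layers $1,\dots,k+1$ and of the gadgets $1,\dots,k$. Let $\vartheta(w)$ be the distance from $w$ to the second nearest node. This function is $1$-Lipschitz. For a node $y$, put $U_y=D(y,\vartheta(y)/100)$.

The ring $0<m_sg_s<3B$ contains no nodes except those of the $s$-th layer. Indeed, the nodes of smaller index lie in $E_s$, the layers of larger index lie outside $E_{s+1}$, and the remaining gadgets lie in $D(0,2r_s)$. By Koebe's theorem, $\vartheta(y)$ on this layer is comparable to $1/(m_s|\Phi_s'(y)|)$ and to the distance from $y$ to each of its two neighbors. Moreover, $U_y\subset\{3B/4\le m_sg_s\le5B/4\}$.

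Similarly, $r_s\mathcal H$ contains no nodes except those of the $s$-th gadget. For these, $\vartheta(y)\gtrsim r_sN^{-3/2}$ is comparable to the distance from $y$ to its neighbors on the arc, and $U_y\subset r_s\mathcal H$. Finally, the standard bound $|\Psi'(\zeta)|\ge(1-|\zeta|^{-2})\operatorname{cap}E_s$ gives $\vartheta\ge N^{-Ck}$ everywhere.

Let $\mathcal D'$ consist of the discs $D(\lambda_b(y),c\,\sigma_b\vartheta(y))$, with $c$ so small that they lie in $\lambda_b(U_y)$ and form a family. Each layer provides good walks. From the $s$-th gadget, walk along an arc until the distance is about $r_s$, and then jump to layer $s+1$. That layer crosses the interval $(-r_s,0)$, so it has a node within $Cr_s$. Thus $\mathcal D'$ is a $C$-refinement of $\{D(b,\sigma_b)\}$, and hence of $\mathcal D$.

Only the bound for the Green function remains. Let $u$ be the Green function of $\bigcup U_y$, and let $u^*(w)$ be its maximum on $D(w,\vartheta(w)/2)$. The disc $D(w,0.9\vartheta(w))$ meets at most one $U_y$, whose radius is at most $\vartheta(w)/50$. So Harnack's inequality gives, for any path from $w$ to $w'$,
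$$\Big|\log\frac{u^*(w)}{u^*(w')}\Big|\lesssim1+\int\frac{|dw|}{\vartheta}.\tag{5.13}$$

Let $\mathcal L_s^-=\{m_sg_s=B/2\}$ and $\mathcal L_s^+=\{m_sg_s=2B\}$. Points of these curves are at distance $\gtrsim\vartheta$ from all the $U_y$, so $u\approx u^*$ on them. Put $u_s=\min_{\mathcal L_s^+}u$. Along a Green line from $\mathcal L_s^+$ to $\mathcal L_s^-$, the integral in (5.13) is $O(B)$. Hence
$$u^*\ge N^{-C}u_s\ \text{ between the two curves},\qquad u\ge N^{-C}u_s\ \text{ on }\mathcal L_s^-.\tag{5.14}$$

All the $U_y$ lie in $\{m_{k+1}g_{k+1}\le3B/2\}$, so $u_{k+1}\ge B/(2m_{k+1})$. For $s\le k$, the discs $U_y$ inside $\mathcal L_{s+1}^-$ lie in the set $\{m_sg_s\le3B/2\}\cup D(0,2r_s)$. Consider the function
$$m_sg_s-\tfrac32B+2k\log|\chi_s|.$$
It is harmonic outside this set and nonpositive on its boundary, by (5.3). It is $O(k\ell)$ from above on $\mathcal L_{s+1}^-$, and at least $B/4$ on $\mathcal L_s^+$ by (5.7). The maximum principle and (5.14) give $u_s\ge N^{-C}u_{s+1}$. So $u_s\ge N^{-Ck}$ for all $s$, and $u^*\ge N^{-Ck}$ on all the layers.

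Now let $y$ belong to the $s$-th gadget. Join $y$ by a segment to the nearest point $w_1$ of $\mathcal L_{s+1}^-$. This segment has length at most $3r_s$, and on it
$$\vartheta(w)\gtrsim\min\big(r_sN^{-3/2},\ |w-w_1|+N^{-Ck}\big).$$
The integral in (5.13) is thus $O(N^{3/2}+k\log N)$. So $u^*(y)\ge N^{-Ck}$ here too.

The Green function of the union of the half-size discs of $\mathcal D'$ is at least $u\circ F/\deg F$. One more application of Harnack's inequality, around each disc, shows that $\mathcal D'$ is $k^{C_*k}$-accessible. This completes the proof of Lemma 1. ∎

## 6. Proof of the Realization Lemma

Put $\beta=16/\tau$, let $\varepsilon\le\beta^{-2}$ be small, and let $l=\lceil C_2\log M\rceil$ with a large constant $C_2$. The implicit constants do not depend on $\varepsilon$, and $o(1)$ refers to $M\to\infty$. Apply Lemma 3 to $\mathcal D'$, obtaining $Y_0$, $c_0$ and $\sigma_b$.

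### Step 1. Splitting with prescribed derivatives

Attach to each $b\in Y_0$ a binary tree with generations $0,\dots,l$. For $x\in X$, let $b(x)$ be the point of $Y_0$ nearest to $x$. In its tree, which we call the *tree of $x$*, mark one branch from the root to generation $l-1$. The two children of the last marked vertex form the *pair of $x$*.

For a vertex $u$ of the tree of $x$, let $i(u)$ be the generation of the last marked vertex on the path from the root to $u$. Put
$$\varphi_x(i)=\max\big(\varepsilon^{i+1},\,W(x)\beta^{-i}\big).$$
The second term is the larger one when $i\ge l/2-1$. For a vertex $u$ in the tree rooted at $b$, define
$$\psi(u)=\sum_{x:\,b(x)\ne b}\log|b-b(x)|+\begin{cases}\log\big(\sigma_b\,\varphi_x(i(u))\big)&\text{if }b=b(x),\\0&\text{if the tree is unmarked.}\end{cases}$$
By the choice of $l$, for $u$ of generation $j<l$ with parent $u^-$,
$$2^{j+1-l}|\psi(u)-\psi(u^-)|\le\log\beta,\tag{6.1}$$
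where we set $\psi(u^-)=0$ if $u$ is a root.

We assign points $y_u$ to the vertices, generation by generation, starting with $y_b=b$. Let $P_j$ be the monic polynomial that vanishes at the points of generation $j$, and for such a vertex put $A_u=|P_j'(y_u)|$. Let $a_0=\varepsilon c_0$ and $a_{j+1}=2\varepsilon a_j^2$. Define
$$A_u^*=\frac{a_{j+1}}{\sigma_b\,\varepsilon^{j+2}}\exp\big(2^{j+1-l}\psi(u)\big),\qquad d_u=\frac{A_u^*}{2A_u^2},$$
and place the children of $u$ at $y_u\pm d_u$. Splitting along lemniscates in this manner is akin to Goncharov's construction [4]; here the parameters vary from vertex to vertex.

Write $R_u=P_j/(z-y_u)$. We prove by induction that
$$\frac1{2\beta}\le\frac{d_u}{\sigma_b\varepsilon^{j+1}}\le2\beta,\qquad\Big|\frac{R_u'}{R_u}\Big|\le\frac{4\beta}{\sigma_b\varepsilon^j}\ \text{ on }D(y_u,4\beta\sigma_b\varepsilon^{j+1}),\tag{6.2}$$
and that both children $u^\pm$ of $u$ satisfy $A_{u^\pm}=A_u^*e^{O(\varepsilon)}$.

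For the roots, (6.2) follows from (6.1) and Lemma 3(ii). Assume (6.2) up to generation $j$. Then every point is within $C\varepsilon\sigma_b$ of its root. Two points whose paths separate after generation $i$ are at distance $\approx\sigma_b\varepsilon^{i+1}$. Together with Lemma 3(iii), this gives, within generation $j$,
$$\sum_{u'\ne u}\frac{d_{u'}^2}{|y_u-y_{u'}|^2}\lesssim\sum_{t\ge1}2^t\varepsilon^{2t}+2^j\varepsilon^{2j+2}\lesssim\varepsilon^2.$$
Now
$$P_{j+1}(z)=\big((z-y_u)^2-d_u^2\big)\,R_u(z)^2\prod_{u'\ne u}\Big(1-\frac{d_{u'}^2}{(z-y_{u'})^2}\Big).$$
Hence $A_{u^\pm}=2d_uA_u^2e^{O(\varepsilon)}=A_u^*e^{O(\varepsilon)}$. If $j+1<l$, it follows that
$$d_{u^\pm}=\sigma_b\varepsilon^{j+2}\exp\big(2^{j+2-l}(\psi(u^\pm)-\psi(u))+O(\varepsilon)\big),$$
and (6.1) gives the first part of (6.2) for the children. On the disc required for the second part, the same formula bounds the logarithmic derivative by $1/d_u+O(\sigma_b^{-1}\varepsilon^{-j})$. This is at most $4\beta\sigma_b^{-1}\varepsilon^{-j-1}$, and the induction is complete.

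Let $Y$ be the set of points of generation $l$, and put $r_y=\sigma_b\varepsilon^{l+1}$. The description of distances above shows that these discs form a $C(\tau,\varepsilon)$-refinement, and the choice of $l$ gives (i). The sum in (ii) is $\lesssim\sum_{t\ge1}(2\varepsilon)^t+(2\varepsilon)^lM^C\lesssim\varepsilon$.

A *transversal* $\tilde X$ consists of one point $\tilde x$ from the pair of each $x\in X$. Divide all the numbers $A_y=|Q_Y'(y)|$ by the common factor $a_l\varepsilon^{-l-1}$, so that $A_y=\sigma_b^{-1}e^{\psi(y)+O(\varepsilon)}$. Replacing $|b-b(x)|$ by $|y-\tilde x|$ in the definition of $\psi$ changes $e^\psi$ by a factor $e^{O(\varepsilon)}$. Indeed, at most one $x$ lies in the same disc of $\mathcal D'$ as $b$, and the others are negligible by Lemma 3(i). Thus
$$\frac{A_y}{|Q_{\tilde X}(y)|}=\frac{e^{O(\varepsilon)}}{\sigma_b}\ \text{ in an unmarked tree},\qquad\frac{A_y}{|Q_{\tilde X\setminus\tilde x}(y)|}=\varphi_x(i(y))\,e^{O(\varepsilon)}\ \text{ in the tree of }x.\tag{6.3}$$
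In particular,
$$\frac{A_y}{|Q_{\tilde X}(y)|}\gtrsim\frac1{\sigma_b}\ \ (y\notin\tilde X),\qquad\frac{A_{\tilde x}}{|Q_{\tilde X}'(\tilde x)|}=W(x)\,\beta^{1-l}e^{O(\varepsilon)}.\tag{6.4}$$

Since $|\tilde x-x|\lesssim M^{-4}$, replacing the points $x$ by the points $\tilde x$ changes products of their mutual distances by a factor $1+o(1)$. The same holds for products of their distances to a point on the boundary of a disc of $\mathcal D'$. So (6.4) proves (iii).

### Step 2. One point in each disc

Suppose that the terms of a $\tau$-quasi Leja sequence have so far fallen into different discs. Let $Z\ne\varnothing$ be the set of centers of the empty discs. For $y\in Y$ put
$$\operatorname{val}(y)=\frac{A_y}{|Q_{Z\setminus y}(y)|},\qquad\mu=\max_Z\operatorname{val}.$$
Up to the common factor, $\operatorname{val}(y)$ is the product of the distances from $y$ to the centers of the other occupied discs.

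By (ii), the modulus of the current Leja polynomial is $\operatorname{val}(y)e^{O(\varepsilon)}$ on an empty disc, and at most $3r_y\operatorname{val}(y)$ on an occupied one. Suppose that
$$r_{y_0}\operatorname{val}(y_0)\lesssim\varepsilon\mu\qquad\text{for all }y_0\notin Z.\tag{6.5}$$
Then, for small $\varepsilon$, the next term falls into an empty disc whose center has value at least $\tau\mu/2$. It remains to verify (6.5) at every step.

If $Z=Z'\sqcup Z''$ with $Z'\ne\varnothing$, put $\pi(y)=A_y/|Q_{Z''\setminus y}(y)|$. The partial fraction expansion of $1/Q_{Z'}$ gives
$$\operatorname{val}(y_0)\le\mu\sum_{y\in Z'}\frac{\pi(y_0)}{\pi(y)\,|y_0-y|}\qquad(y_0\notin Z').\tag{6.6}$$

*First phase: $Z$ properly contains a transversal $\tilde X$.* This is the case after the choice of $x_0$, whatever that choice is. If $y_0\notin Z$ lies in an unmarked tree, take $Z''=\tilde X$. By (6.3), (6.4) and (6.6),
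$$r_{y_0}\operatorname{val}(y_0)\lesssim\mu\sum_y\frac{r_y}{|y_0-y|}\lesssim\varepsilon\mu.$$

If $y_0\notin Z$ lies in the tree of $x$, take $Z''=\tilde X\setminus\tilde x$. Then $\pi(y)\approx\varphi_x(i(y))$ on this tree. Put $i_0=i(y_0)$, and multiply the sum in (6.6) by $r_{y_0}$. Its terms fall into three groups.

- The points of this tree with $i(y)\le i_0$ have $\pi(y)\gtrsim\pi(y_0)$. They contribute $O(\varepsilon)$, by (ii).
- For $i_0<i\le l-1$, at most $2^{l-i}$ points have $i(y)=i$. For them, $|y_0-y|\approx\sigma_b\varepsilon^{i_0+1}$ and $\pi(y_0)/\pi(y)\lesssim\varepsilon^{i_0-i}$. They contribute $O\big(\sum_i(2\varepsilon)^{l-i}\big)=O(\varepsilon)$.
- The other trees contribute at most $(2\varepsilon)^lM^C=o(1)$, by (6.4).

This proves (6.5) in the first phase.

We also need that no pair is exhausted during this phase. Let $\tilde x$ be the only member of its pair in $Z$. Apply (6.6) with $y_0=\tilde x$ and $Z''=\tilde X$. For $i\le l-2$, the tree of $x$ has $2^{l-1-i}$ leaves with $i(y)=i$. For each of them, (6.3) gives $\pi(y)|\tilde x-y|\ge W(x)\beta^{-i}e^{O(\varepsilon)}$. Hence, by (6.4),
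$$\frac{\operatorname{val}(\tilde x)}\mu\le e^{O(\varepsilon)}\sum_{t\ge1}\Big(\frac2\beta\Big)^t+C\Big(\frac2\beta\Big)^lM^C<\frac\tau2.$$
So $\tilde x$ is not chosen. The first phase therefore continues until $Z$ is exactly a transversal $\tilde X$.

*Second phase: $Z=\tilde X\setminus\tilde S$, where $\tilde S$ corresponds to a set $S\subsetneq X$.* By (6.4),
$$\operatorname{val}(\tilde x)=\beta^{1-l}\,W(x)|Q_S(x)|\,e^{O(\varepsilon)}\qquad(\tilde x\in Z).\tag{6.7}$$
As long as (6.5) holds, the process therefore follows a greedy ordering of $(X,W)$, and (3.1) applies to $S$.

Let $y_0\notin Z$. Suppose first that $y_0$ lies in the tree of some $x\notin S$. The function $|Q_{\tilde S}|$ is constant on that tree up to a bounded factor. So (6.3) gives
$$\frac{r_{y_0}\operatorname{val}(y_0)}{\operatorname{val}(\tilde x)}\approx\frac{r_{y_0}\,\varphi_x(i(y_0))}{\varphi_x(l-1)\,|y_0-\tilde x|}\lesssim\varepsilon.$$

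Otherwise, (6.3) bounds $r_{y_0}\operatorname{val}(y_0)$ by $C\varepsilon^l|Q_{\tilde S}(y_0)|$ in an unmarked tree, and by $C\varepsilon^l|Q_{\tilde S\setminus\tilde x}(y_0)|$ in the tree of $x\in S$. Apply the maximum principle in the disc of $\mathcal D'$ that contains $y_0$, and then (3.1) and (6.7). We obtain
$$r_{y_0}\operatorname{val}(y_0)\lesssim\varepsilon^lM\max_{\bigcup\mathcal D'}|Q_S|\lesssim(\varepsilon\beta)^lM^2\mu=o(\mu).$$
Thus (6.5) holds until $Z$ is empty. This proves (iv) and completes the proof of Lemma 2. ∎

## 7. Appendix: Elementary inequalities

**Elementary Inequality 1.** *Let $Z$ be a nonempty finite subset of the unit circle, let $0<\delta\le1$, and let $|w|\ge1+\delta$. Then, with an absolute constant $c$,*
$$|Q_Z(w)|\ge c\,\delta\min_{y\in Z}|Q_Z'(y)|.$$

Denote the minimum by $\mu$. We first show that
$$|Q_Z(\xi)|\ge\tfrac12\mu\operatorname{dist}(\xi,Z)\qquad(|\xi|=1).$$
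This is clear if $\#Z=1$. Otherwise, let $\xi$ lie between the adjacent points $a,b\in Z$. On that arc, $\log\big|Q_Z(\xi)/((\xi-a)(\xi-b))\big|$ is a concave function of the angle; concavity is used in a similar way in [1]. At both ends, this function is at least $\log(\mu/|a-b|)$. Since $|a-b|\le2\max(|\xi-a|,|\xi-b|)$, the bound follows.

Now rotate so that $w>0$, and let $j$ be the number of $y\in Z$ with $|y-1|\le\delta$. Choose $\xi$ on the circle with $|\xi-1|\le\delta/2$ such that both $\xi$ and $\bar\xi$ are at distance $\gtrsim\delta/(j+1)$ from $Z$. For $y\in Z$,
$$|\xi-y|\,|\bar\xi-y|=\big|\,|y-1|^2-|\xi-1|^2\big|\le\delta^2+|y-1|^2\le|w-y|^2.$$
For the $j$ nearby points, the first inequality holds with a factor $2$ to spare. Hence
$$|Q_Z(w)|^2\ge2^j\,|Q_Z(\xi)Q_Z(\bar\xi)|\gtrsim\frac{2^j}{(j+1)^2}\,\mu^2\delta^2\gtrsim\mu^2\delta^2.$$

**Elementary Inequality 2.** *Let $N$ be even and $\theta=N^{-1/2}$. Define $\phi_j\in(\theta,2\pi-\theta)$ by*
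$$\cos\frac{\phi_j}2=\cos\frac\theta2\,\cos\alpha_j,\qquad\alpha_j=\frac{(j-\frac12)\pi}N,\qquad j=1,\dots,N,$$
*and let $p(w)=\prod_j(1-we^{-i\phi_j})$. Then $|p'|\ge N/2$ at the zeros of $p$. Consecutive gaps $\phi_{j+1}-\phi_j$ are comparable to each other and lie between $cN^{-3/2}$ and $2\pi/N$.*

This is the classical Chebyshev construction for a circular arc. Let $\mathsf T_N$ be the Chebyshev polynomial. Pairing conjugate zeros gives
$$|p(e^{i\phi})|=2\cos^N(\theta/2)\,\left|\mathsf T_N\Big(\frac{\cos(\phi/2)}{\cos(\theta/2)}\Big)\right|.$$
Since $\sin(\phi_j/2)\ge\sin\alpha_j$,
$$|p'(e^{i\phi_j})|=N\cos^{N-1}(\theta/2)\,\frac{\sin(\phi_j/2)}{\sin\alpha_j}\ge N\Big(1-\frac{N\theta^2}8\Big)\ge\frac N2.$$
The statement about the gaps follows from $d\phi/d\alpha\le2$ and $d\phi/d\alpha\approx\sin\alpha/(\theta+\sin\alpha)$.

**Elementary Inequality 3.** *Let $E$ be a continuum with connected complement, bounded by finitely many analytic arcs. Let $g$ be its Green function and $\Psi$ the inverse of its exterior conformal map. Let $V(E)$ be the supremum, over $x\notin\partial E$, of the total variation of $\arg(\Psi(\zeta)-x)$ on $|\zeta|=1$. Then $V(\{g\le t\})\le V(E)+4\pi$ for $t>0$, and*
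$$\int_{|\zeta|=e^t}\left|\frac{\Psi'(\zeta)}{\Psi(\zeta)-x}\right||d\zeta|\le C\,(V(E)+1)\log\frac1t\qquad(x\in E,\ 0<t\le\tfrac12).$$

This is a variant of the standard estimate for Faber polynomials of sets of bounded rotation (cf. [6]). For $x\notin\partial E$, put $\zeta_x=\Psi^{-1}(x)$ if $x\notin E$, and $\zeta_x=0$ otherwise. The argument of $(\Psi(\zeta)-x)/(\zeta-\zeta_x)$ is harmonic in $|\zeta|>1$, including at infinity, and continuous up to the circle. By the Poisson formula, its variation on a larger circle is at most its variation on $|\zeta|=1$.

The variation of $\arg(\zeta-\zeta_x)$ on any circle is at most $2\pi$. So $\arg(\Psi-x)$ has variation at most $V(E)+4\pi$ on $|\zeta|=e^t$. By continuity, this extends to $x\in\partial E$. The first statement follows.

For $x\in E$, the function $\zeta\Psi'/(\Psi-x)$ is analytic in $|\zeta|>1$ and equals $1$ at infinity. By what we have just shown, its real part has $L^1$ means at most $V(E)+4\pi$. It is therefore the Herglotz integral of a real measure of total variation $O(V(E)+1)$. The Herglotz kernel has $L^1$ norm $O(\log(1/t))$ on $|\zeta|=e^t$, which gives the second statement.
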